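\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\newcommand{\Fp}{\mathbf{F}_p}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Epic Frobenius from the definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvajal-Rojas, Datta, Olander, and St\"abler showed that the b-nil formally
unramified maps of $\Fp$-algebras are those with epimorphic relative Frobenius.
We deduce their theorem in a few lines from the definitions and the identity
$(a-b)^p=a^p-b^p$. We also give a variant, with a short verification, of their
ring whose Frobenius is epic without being onto.
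\end{abstract}

\maketitle

\section{Introduction}

A ring map is formally unramified, in Grothendieck's sense, when lifts along
nilpotent ideals are unique \cite[\S17]{EGA}. Outside the Noetherian setting, an
ideal can fail to be nilpotent even though one fixed power kills each of its
elements. Admitting these \emph{bounded nil} ideals as test ideals leads to the
b-nil formally unramified, smooth, and \'etale maps. Such lifting conditions go
back to Berthelot \cite[IV, D\'efinition 1.5.1]{Berthelot}.

In characteristic $p>0$, lifting properties are reflected in the relative
Frobenius. Datta and Olander \cite{DO} identified the b-nil formally \'etale
maps as those with bijective relative Frobenius. Under Noetherian hypotheses,
Carvajal-Rojas and St\"abler \cite[Theorem 4.1]{CS} identified the formally
unramified maps as those with surjective relative Frobenius. The four authors
then obtained the following result, which holds for arbitrary rings.

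\begin{theorem}[{\cite[Theorem 1.1]{CDOS}}]\label{thm:intro}
For any homomorphism $\varphi\colon R\to S$ of $\Fp$-algebras, with relative
Frobenius $F_\varphi\colon S^{(p)}\to S$, these three conditions are equivalent:
\begin{enumerate}
\item the map $\varphi$ is b-nil formally unramified;
\item the map $F_\varphi$ is b-nil formally unramified;
\item the map $F_\varphi$ is a ring epimorphism.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite[\S4]{CDOS}. Its main step is
(b)$\Rightarrow$(c). There, the multiplication map $S\otimes_{S^{(p)}}S\to S$
is shown to be b-nil formally smooth, and then b-nil formally \'etale. The
theorem of Datta and Olander, in the case of a surjection, gives $J=J^{[p]}$ for
its kernel $J$. A computation gives $J^{[p]}=0$, and the tensor product
criterion for epimorphisms completes the step. The implication
(c)$\Rightarrow$(a), which was already known, is quoted from
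\cite[Lemma 3.14(b)]{DO}.

In this note, we prove Theorem~\ref{thm:intro} by observing that its three
conditions test the same pairs of maps. Each $\Fp$-algebra $A$ has a largest
ideal $I$ with $I^{[p]}=0$, namely the kernel of its Frobenius, and two ring
maps into $A$ are congruent modulo this ideal exactly when they agree on $p$-th
powers. This yields all the implications at once. The argument needs no
multiplication map, no smooth or \'etale lifting property, and no criterion for
epimorphisms beyond the definition, and it quotes no other result. The
underlying $p$-th power computation is classical and also occurs in \cite{CDOS};
see Remark~\ref{rem:credit}.

Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:main}
contains the proof. Section~\ref{sec:example}, on which the proof does not
depend, shortens the example of \cite[\S6]{CDOS} showing that surjectivity
cannot be required in (c).

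\section{Preliminaries}\label{sec:prelim}

Rings are commutative and unital, and $p$ is a fixed prime. A ring map
$\psi\colon T\to S$ is an \emph{epimorphism} if any two ring maps
$f,g\colon S\to A$ that agree on $\psi(T)$ are equal. When $S$ is an
$\Fp$-algebra, every such $A$ is one as well.

For an $\Fp$-algebra $A$, let $F_A\colon A\to A$ be the ring map $a\mapsto a^p$
and let $A^p$ be its image. For an ideal $I\subset A$, put
$I^{[p]}=\langle a^p\mid a\in I\rangle$. Given a map $\varphi\colon R\to S$ of
$\Fp$-algebras, write $F_*R$ for $R$ regarded as an $R$-algebra through $F_R$.
The \emph{relative Frobenius} of $\varphi$ is
\[
F_\varphi\colon S^{(p)}=F_*R\otimes_R S\longrightarrow S,
\qquad r\otimes s\longmapsto \varphi(r)s^p .
\]
Its image is the subring $R[S^p]\subset S$ generated by $\varphi(R)$ and $S^p$.

As in \cite[\S4]{CDOS}, a map $\psi\colon T\to S$ of $\Fp$-algebras is
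\emph{b-nil formally unramified} if, for every $T$-algebra $A$ and every ideal
$I\subset A$ with $I^{[p]}=0$, a $T$-algebra map $S\to A/I$ has at most one lift
to a $T$-algebra map $S\to A$. In other words, two ring maps $f,g\colon S\to A$
must be equal as soon as they agree on $\psi(T)$ and are congruent modulo some
ideal $I$ with $I^{[p]}=0$. Allowing all bounded nil ideals gives the same
notion; see Remark~\ref{rem:bnil}.

\section{A Direct Proof of the Characterization}\label{sec:main}

\begin{lemma}\label{lem:key}
Two maps $f,g\colon S\to A$ of $\Fp$-algebras are congruent modulo some ideal
$I\subset A$ with $I^{[p]}=0$ if and only if they agree on $S^p$.
\end{lemma}

\begin{proof}
The condition $I^{[p]}=0$ means that $I\subset\ker(F_A)$. Hence a suitable $I$
exists if and only if $f$ and $g$ are congruent modulo the ideal $\ker(F_A)$
itself, that is, if and only if
\[
0=\bigl(f(s)-g(s)\bigr)^p=f(s^p)-g(s^p)\qquad\text{for all } s\in S. \qedhere
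\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Lemma~\ref{lem:key} and the definitions, conditions (a), (b), and (c) say
that two ring maps $f,g\colon S\to A$ are equal whenever they agree on,
respectively,
\[
\varphi(R)\cup S^p,\qquad R[S^p]\cup S^p,\qquad R[S^p].
\]
These three sets generate the same subring of $S$. Since two ring maps agree on
a set exactly when they agree on the subring it generates, the three conditions
are equivalent.
\end{proof}

\begin{remark}\label{rem:credit}
For the two canonical maps $S\to S\otimes_{S^{(p)}}S$, the identity in
Lemma~\ref{lem:key} is the computation by which $J^{[p]}=0$ is proved in
\cite[\S4]{CDOS}. That section also records an isomorphism $J\cong K/K^{[p]}$,
where $K=\ker(S\otimes_RS\to S)$, which is a counterpart of the lemma for
diagonal ideals. The simplification here comes from reading the identity in both
directions for an arbitrary pair of maps, with $\ker(F_A)$ as the test ideal.
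Neither the lifting property nor the epimorphism property then has to be
translated into a statement about diagonals.
\end{remark}

The next two remarks concern other formulations of the theorem. Both are known,
and we include their proofs for completeness.

\begin{remark}
In \cite[\S4]{CDOS}, the vanishing of $S\otimes_{S^{(p)}}\coker(F_\varphi)$ is
listed as a fourth equivalent condition. This is a standard restatement of (c)
that applies to any ring map $\psi\colon T\to S$; cf.\ \cite{Samuel}. Indeed, by
right exactness, $S\otimes_T\coker(\psi)$ is the cokernel of
$\iota\colon S\to S\otimes_TS$, $s\mapsto s\otimes1$. If $\psi$ is an
epimorphism, then $1\otimes s=s\otimes 1$ for all $s$, so $\iota$ is onto.
Conversely, suppose $\iota$ is onto. Given $s\in S$, write
$1\otimes s=s'\otimes1$. Multiplying the factors shows $s'=s$. If
$f,g\colon S\to A$ agree on $\psi(T)$, then applying $x\otimes y\mapsto f(x)g(y)$
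gives $g(s)=f(s)$.
\end{remark}

\begin{remark}\label{rem:bnil}
The definition in \cite{DO} asks for uniqueness of lifts along every ideal
$I\subset A$ admitting an $m\geq1$ with $a^m=0$ for all $a\in I$. As noted in
\cite[\S3]{DO}, this follows from the case $I^{[p]}=0$. Set $I_0=I$ and
$I_{n+1}=I_n^{[p]}$, so that $I_n=0$ once $p^n\geq m$. Applying that case to the
ideal $I_n/I_{n+1}$ of $A/I_{n+1}$, we see that two lifts congruent modulo $I_n$
are congruent modulo $I_{n+1}$. By induction, they are equal.
\end{remark}

\section{A Monomial Domain Whose Frobenius is Epic but not Onto}
\label{sec:example}

Romagny \cite{Romagny} asked whether an epimorphic absolute Frobenius has to be
surjective. A counterexample is given in \cite[\S6]{CDOS}, by repeatedly
splitting a variable into a product of three. We borrow that idea, together with
the calculation in Claim~\ref{claim:epi}, which is a zigzag in the sense of
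Isbell \cite{Isbell}. Carrying out the construction with Laurent monomials
reduces non-surjectivity to an inequality between exponents.

Let $L=\Fp[x_n^{\pm1/p^\infty}\mid n\geq1]$. This is a domain with an
$\Fp$-basis consisting of the monomials in $x_1,x_2,\dots$ with exponents in
$\mathbf{Z}[1/p]$. Put
\[
u_n=\frac{x_n}{x_{2n}},\qquad v_n=\frac{x_n}{x_{2n+1}},\qquad
w_n=\frac{x_n}{x_{2n}x_{2n+1}},
\]
and let $S\subset L$ be the subring generated by $x_n$, $u_n^{1/p^e}$,
$v_n^{1/p^e}$, and $w_n^{1/p^e}$ for all $n\geq1$ and $e\geq0$.

\begin{claim}\label{claim:epi}
The map $F_S$ is an epimorphism.
\end{claim}

\begin{proof}
Let $f,g\colon S\to A$ be ring maps that agree on $S^p$. All the listed
generators other than the $x_n$ lie in $S^p$, and
\[
f(x_n)=f(x_{2n})\,g(u_n)=f(x_{2n})\,g(w_n)\,g(x_{2n+1})
=f(v_n)\,g(x_{2n+1})=g(x_n).
\]
Thus $f=g$.
\end{proof}

\begin{claim}
The element $x_1$ is not a $p$-th power in $S$.
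\end{claim}

\begin{proof}
Suppose it is. Since $L$ is reduced, this means that $x_1^{1/p}\in S$. Now $S$
is spanned by products of its generators, and these are monomials, so
$x_1^{1/p}$ is one of them:
\[
x_1^{1/p}=\prod_n x_n^{a_n}u_n^{b_n}v_n^{c_n}w_n^{d_n}.
\]
Here all exponents are nonnegative, almost all are zero, and the $a_n$ are
integers. Set $t_n=a_n+b_n+c_n+d_n$. Comparing the exponents of $x_1$, $x_{2n}$,
and $x_{2n+1}$ gives
\[
t_1=1/p,\qquad t_{2n}=b_n+d_n,\qquad t_{2n+1}=c_n+d_n.
\]
In particular, there is a largest $n$ with $0<t_n<1$. For this $n$, the integer
$a_n$ is zero, so $t_{2n}+t_{2n+1}\geq t_n>0$. Both summands are at most
$t_n<1$, so one of them lies strictly between $0$ and $1$. This contradicts the
choice of $n$.
\end{proof}

The relative Frobenius of $\Fp\to S$ is $F_S$. By Theorem~\ref{thm:intro}, the
map $\Fp\to S$ is therefore b-nil formally unramified, although its relative
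Frobenius is not surjective.

\end{document}
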